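\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\ww}{\mathrm w}

\title[Reductions of BKM systems with arbitrary weights]{Finite-gap and isomonodromic reductions of BKM systems with arbitrary blocks and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
BKM systems are multicomponent integrable PDEs built from a Nijenhuis operator $L_0\oplus\dots\oplus L_r$ and weights $\ell_1,\dots,\ell_r$. Bolsinov, Konyaev and Matveev reduced them to finite-dimensional integrable systems when $r=0$. We treat arbitrary $r$, where the potential of the Lax operator has moving poles. If all weights are at least two, we construct finite-gap reductions integrable by quadratures, and prove a converse. This range is optimal: the eigenvalues of a block of weight one cannot move on a finite-gap solution. For all weights, including one, we construct finite-dimensional reductions of isomonodromic type. The first family realises all generic jets of initial data exactly when no weight equals one, and the second exactly when all weights are odd.
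\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The systems under consideration}

We recall the family introduced in \cite{app4}. Let $L=L_0\oplus\dots\oplus L_r$, where $L_i$ is a differentially non-degenerate Nijenhuis operator in dimension $n_i$. The coefficients of the polynomials $P_i(\mu)=\det(\mu\Id-L_i)$ are then coordinates on $\R^n$, $n=\sum n_i$, and we denote them by $u$. Choose positive integer \emph{weights} $\ell_1,\dots,\ell_r$ with $d=n_0-\sum_{i\ge1}\ell_in_i\ge0$, and a non-zero polynomial $m(\mu)=m_0+\dots+m_d\mu^d$, where $m_d$ may vanish. Put
\[
P=P_1\cdots P_r,\qquad D=P_1^{\ell_1}\cdots P_r^{\ell_r},\qquad \sigma=P_0/D,\qquad \tau=\tr L_0-\sum_{i\ge1}\ell_i\tr L_i,
\]
so that $\sigma=\mu^d(1-\tau/\mu+\dots)$. Define a vector field $\zeta$ by $\zeta(P_0)=mD-m_dP_0$ and $\zeta(P_i)=0$ for $i\ge1$.

The BKM system with parameter $\lambda\in\R$ (types I and II) is
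\begin{equation}\label{bkm1}
u_t=(L-\lambda\Id)^{-1}(q_{xxx}\zeta+qu_x),\qquad m(\lambda)\bigl(qq_{xx}-\tfrac12q_x^2\bigr)+\sigma(\lambda)q^2=\kappa .
\end{equation}
It is considered where $L-\lambda\Id$ is invertible. The constant $\kappa\neq0$ accommodates the different sign conventions of \cite{app4} and \cite{red}. For $\lambda=\infty$ (types III and IV) the system is
\begin{equation}\label{bkm2}
u_t=q_{xxx}\zeta+(L+q\,\Id)u_x,\qquad 2q+m_dq_{xx}=\tau .
\end{equation}
We treat both cases together by setting
\[
A(\mu)=\frac{q}{\mu-\lambda}\quad(\lambda\in\R),\qquad A(\mu)=\mu+q\quad(\lambda=\infty).
\]
The Lax pair \cite{KM} is
\begin{equation}\label{lax}
2m\psi_{xx}+\sigma\psi=0,\qquad \psi_t=A\psi_x-\tfrac12A_x\psi .
\end{equation}
All statements below are local. Functions are real and smooth unless we say otherwise.

\subsection{Earlier work on reductions}

For $r=0$ and every $N$, Bolsinov, Konyaev and Matveev \cite[Theorems 1.1, 2.1, 2.2]{red} embed a Liouville integrable system with $N$ degrees of freedom into the BKM system. The case $r\ge1$ is set aside in \cite[Remark 1.1]{red}, and again in the recent problem list \cite{prob}. Also for $r=0$, Quaschner and Steneker \cite{QS} showed that the resulting solutions realise all jets of initial data if $\deg m=0$, and an open set of jets if $n=\deg m=1$.

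For $r\ge1$ the eigenvalues of $L_1,\dots,L_r$ are poles of $\sigma$. Systems with such poles appear already in \cite[\S3.2]{Pav}. We call an eigenvalue $a$ \emph{moving} if $a_x\ne0$. A constant eigenvalue of weight $\ell$ brings nothing new: multiplying $\sigma$ and $m$ by $(\mu-a)^\ell$ removes it and leaves a smaller BKM system, up to a linear change of $(t,x)$. The ansatz of \cite{red}, and that of Marvan and Pavlov \cite{MP}, is a polynomial whose roots obey Dubrovin's equations. It allows constant poles only.

\subsection{Reductions with moving poles}

We call a solution \emph{finite-gap} if there is a function $R(\mu;t,x)$, rational in $\mu$, such that $\ww=\sqrt R$ satisfies
\begin{equation}\label{fg}
m\bigl(\ww\ww_{xx}-\tfrac12\ww_x^2\bigr)+\sigma\ww^2=1,\qquad \ww_t=A\ww_x-A_x\ww .
\end{equation}
Thus $\ww$ is a product of two independent solutions of \eqref{lax}. The solutions of \cite{red} are finite-gap in this sense. We say that $u$ is \emph{in general position} if $P$ has simple roots and is coprime to $P_0$. The following theorem summarises Theorems \ref{t1}--\ref{t5}.

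\begin{Theorem}\label{main}
Consider a BKM system of any type with $r\ge1$.
\begin{enumerate}
\item If all $\ell_i\ge2$, then for every $N$ it has a reduction to $K=N+n_1+\dots+n_r$ commuting vector fields on a $K$-dimensional domain. These are integrable by quadratures and give finite-gap solutions on which all poles move.
\item If $\ell_i=1$, then the eigenvalues of $L_i$ are constant on every finite-gap solution in general position.
\item For arbitrary weights and every large $N$, it has a reduction to two commuting vector fields in dimension $3N+n$, of isomonodromic type, with moving poles.
\item Finite-gap solutions realise all finite jets of regular initial data if and only if no weight equals one. The solutions in {\rm(3)} do so if and only if all weights are odd.
\end{enumerate}
\end{Theorem}

\subsection{Two examples}

Take $d=r=n_1=1$, $m=1$ and $\lambda=\infty$. Then
\[
\sigma=\mu-U+\sum_{j=1}^{\ell}\frac{b_j}{(\mu-a)^j},\qquad
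U_t=-\tfrac12U_{xxx}+\tfrac32UU_x-(b_1)_x,\qquad a_t=(a+\tfrac12U)a_x,
\]
and the equations for the $b_j$ are the polar part of $\sigma_t=\frac12U_{xxx}+U_x\sigma+(\mu+\frac12U)\sigma_x$.

\begin{Ex}[Weight three]
Let $c=\mu^4+c_2\mu^2+c_3\mu+c_4$. By Theorem \ref{t1} with $N=0$, every solution of the Hopf equation $a_t=-\frac12aa_x$ gives a solution of this five-component dispersive system:
\[
U=-3a,\qquad b_1=\tfrac12c''(a)+\tfrac32a_{xx},\qquad b_2=c'(a)+\tfrac38a_x^2,\qquad b_3=c(a).
\]
So, unlike those of KdV, finite-gap solutions with moving poles contain arbitrary functions and may undergo a gradient catastrophe.
\end{Ex}

\begin{Ex}[Weight one]
Here $(b_1)_t=(a+\frac12U)(b_1)_x+(U+a)_xb_1$, and $a=0$ gives the Ito system. No solution with $b_1a_x\ne0$ is finite-gap. Nevertheless, every finite jet of initial data with $b_1a_x\neq0$ is realised by an isomonodromic reduction.
\end{Ex}

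\subsection{Plan of the proof}

As in \cite{red}, we first pass to a base equation coupled with a quasilinear system, and then integrate the latter. The new point is that the poles of $\sigma$ enter the ansatz as roots of multiplicity $\ell_i/2$, which may be a half-integer. A local analysis at a moving pole shows that this is essentially forced, and impossible for $\ell_i=1$. We then deform the base equation by a derivative in $\mu$, which removes the obstruction.

Several tools are borrowed. The second equation in \eqref{fg} and its hydrodynamic reductions were studied by Mart\'{\i}nez Alonso and Shabat \cite{MS}. We use Tsarev's hodograph method \cite{Ts} in the critical point form of \cite{KMM}. Counting poles in a Riccati equation goes back to Kovacic \cite{Kov}. Adding a linear equation in $\mu$ to a Lax pair is the classical source of Painlev\'e-type reductions \cite{FN}; see \cite{AK,For} for KdV and coupled KdV.

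\section{Ingredients and precise statements}

For functions of $(x,\mu)$ we write
\[
\DD_\sigma B=mB_{xxx}+2\sigma B_x+\sigma_xB,\qquad Y=w_x/w,\qquad Z=Y_x+\tfrac12Y^2 .
\]
Then $w^2Z=ww_{xx}-\frac12w_x^2$, and
\begin{equation}\label{int}
\bigl(w^2(mZ+\sigma)\bigr)_x=w\,\DD_\sigma w .
\end{equation}

\subsection{Finite-gap reductions}

Suppose that all $\ell_i\ge2$. Give the $i$-th block the \emph{exponent} $k_i=\ell_i/2$. If $\ell_i=2$, we allow more generally any non-zero $k_i\in\frac12\mathbb Z$ with $k_i\le1$; these values are needed only for the converse.

Let $M_0$ be a differentially non-degenerate Nijenhuis operator in dimension $N\ge0$, with characteristic polynomial $Q$. On $\R^K$, $K=N+n_1+\dots+n_r$, consider
\[
M=M_0\oplus L_1\oplus\dots\oplus L_r,\qquad w=Q\,P_1^{k_1}\cdots P_r^{k_r},\qquad \theta=\tr M_0+\sum k_i\tr L_i .
\]
Only $w^2$ and $Y$ will occur in our formulas, and both are rational in $\mu$. Fix a monic polynomial $c(\mu)$ of degree $d+\deg w^2$, with next coefficient $c_1$. Define a function $q$ on a domain in $\R^K$ by
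\begin{equation}\label{q}
c(\lambda)q^2=\kappa\,w^2(\lambda)\ne0\quad(\lambda\in\R),\qquad q=-\theta-\tfrac12c_1\quad(\lambda=\infty).
\end{equation}

For a curve $y(x)$ in $\R^K$, put $\rho=c/w^2-mZ$. We have $2k_i\le\ell_i$, the polynomial $P^2$ divides $D$, and $Z=O(1/\mu)$. Hence $Q^2D\rho$ is a monic polynomial of degree $2N+n_0$. The \emph{base equation} requires it to be divisible by $Q^2$. The \emph{reduced system} is
\begin{equation}\label{reduced}
D\rho\ \text{ is a polynomial in }\mu,\qquad y_t=A(M)\,y_x .
\end{equation}

\begin{Theorem}\label{t1}
Let $y(t,x)$ solve \eqref{reduced}. Then $P_0=D\rho$, together with $P_1,\dots,P_r$ and $q$ from \eqref{q}, is a solution of the BKM system wherever the latter is defined. It is finite-gap, with $R=w^2/c$.
\end{Theorem}

For $r=0$ this is \cite[Theorem 2.1]{red}, with the linear changes of $(t,x)$ made there absorbed into \eqref{q}.

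We integrate \eqref{reduced} where the eigenvalues $y_1,\dots,y_K$ of $M$ are real and lie in disjoint open intervals $I_j\not\ni\lambda$. Let $y_1,\dots,y_N$ be the roots of $Q$. Let $\nu_j$ be the exponent of $y_j$ in $w$, so $\nu_j=1$ for $j\le N$. Put $\Pi_j=\prod_{i\ne j}(y_j-y_i)^{2\nu_i}$ and $\delta_j=\operatorname{sign}\Pi_j$.

Let $\chi^\nu(z)=z_+^\nu/\Gamma(\nu+1)$. For $\nu\le-1$ this is the distribution obtained by analytic continuation in $\nu$. For signs $\varepsilon_j$ and functions $f_j\in C_0^\infty(I_j)$, define
\begin{equation}\label{W}
W(y)=\sum_{j=1}^K\int f_j(s)\,\chi^{\nu_j}\bigl(\varepsilon_j(y_j-s)\bigr)\prod_{i\ne j}|y_i-s|^{\nu_i}\,\dd s .
\end{equation}
Finally, set $\Phi=W+x\Theta_0+t\Theta_1$, where $\Theta_0=\theta$ and
\[
\Theta_1=q\quad(\lambda\in\R),\qquad \Theta_1=\tfrac12\Bigl(\sum\nu_jy_j^2-\theta^2-c_1\theta\Bigr)\quad(\lambda=\infty).
\]

\begin{Theorem}\label{t2}
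\begin{enumerate}
\item[(i)] Let $\hat y$ be a non-degenerate critical point of $\Phi$ at $(t,x)=(\hat t,\hat x)$. Suppose that
\begin{equation}\label{fj}
2cf_j^2+\delta_jm=0\quad\text{near }\hat y_j,\qquad j=1,\dots,N .
\end{equation}
Then the critical point $y(t,x)$ near $\hat y$ solves \eqref{reduced}, and all $y_j$ move.
\item[(ii)] Conversely, every solution $y(x)$ of the base equation with real, distinct, moving $y_j$ is locally the curve $y(\hat t,x)$ of such a family. Hence every solution of \eqref{reduced} with these properties is locally given by {\rm(i)}.
\item[(iii)] In the setting of {\rm(i)}, let $K\ge2$. Choose distinct real numbers $\lambda_2,\dots,\lambda_{K-1}\ne\lambda$ outside the $I_j$, and put $\Theta_\alpha=\prod_j|y_j-\lambda_\alpha|^{\nu_j}$. The linear system
\begin{equation}\label{times}
\dd W+t_0\,\dd\Theta_0+\dots+t_{K-1}\,\dd\Theta_{K-1}=0
\end{equation}
defines coordinates $t_0(y),\dots,t_{K-1}(y)$ near $\hat y$. Let $X_\alpha=\partial/\partial t_\alpha$. Every common orbit of $X_0$ (time $x$) and $X_1$ (time $t$) solves \eqref{reduced}.
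\end{enumerate}
\end{Theorem}

In Hamiltonian language, the functions $\langle p,X_\alpha\rangle$ form a Liouville integrable system, and the solutions come from its zero level. For $r=0$, system \eqref{times} amounts to the quadratures of \cite{red}.

If $r\geq1$ and $k_i=\ell_i/2$, the construction is non-empty for every $N$. Indeed, $\deg c=2N+n_0>N$, so we can prescribe the signs of $c$ at $\hat y_1,\dots,\hat y_N$ and $\lambda$. Given arbitrary monotone functions $y_j(x)$, $j>N$, we then solve the ODEs \eqref{dub} below and apply (ii).

The next theorem is the converse of Theorem \ref{t1}. Call $R$ \emph{normalised} if its leading coefficient at $\mu=\infty$ does not depend on $x$, as is the case in \cite{red}. By the leading terms of \eqref{fg}, this is automatic when $m_d=0$ or $\lambda=\infty$.

\begin{Theorem}\label{t3}
Let the weights be arbitrary, and let $u$ be in general position.
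\begin{enumerate}
\item[(i)] On a finite-gap solution, every eigenvalue of weight one is constant.
\item[(ii)] A finite-gap solution with normalised $R$, on which all roots of $P$ move, is given by Theorem \ref{t1} near each point of an open dense set. Here blocks of weight two may first have to be split into smaller blocks.
\item[(iii)] Let $u(x)$ be analytic, with a moving eigenvalue of weight one, and let $\mathbb F$ be the field of germs of meromorphic functions of $x$. The equation $\eta_x+\eta^2+\sigma/(2m)=0$ has at most one solution algebraic over $\mathbb F(\mu)$. It has none if $\sigma/m$ has a pole of odd order at a fixed point of $\C\cup\{\infty\}$.
\end{enumerate}
\end{Theorem}

Part (iii) shows that the obstruction does not depend on our definition of finite-gap solutions. A linear ODE with a non-zero Liouvillian solution has a solution with algebraic logarithmic derivative \cite[\S1.5]{PS}. So in the last case of (iii), the first equation of \eqref{lax} cannot be solved by quadratures at all.

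\subsection{Isomonodromic reductions}

Now the weights are arbitrary, and $w=\mu^N+w_1\mu^{N-1}+\dots$ is a polynomial. Fix a polynomial $g$ with $\deg g\le N-d-1$, divisible by $(\mu-\lambda)^2$ if $\lambda\in\R$, and put $h=gm$. The deformed reduced system is
\begin{subequations}\label{iso}
\begin{align}
\DD_\sigma w&=g\,(m\sigma_\mu-m_\mu\sigma),\label{isoa}\\
w_t&=Aw_x-A_xw+hA_\mu .\label{isob}
\end{align}
\end{subequations}
Together with the BKM system, these are the compatibility conditions of \eqref{lax} and
\[
h\,\psi_\mu=w\psi_x-\tfrac12w_x\psi .
\]
The last equation is a linear ODE in $\mu$ for $(\psi,\psi_x)$. Its coefficients are rational, and its monodromy does not depend on $(t,x)$.

Set $c=m(ww_{xx}-\frac12w_x^2)+\sigma w^2=\mu^{2N+d}(1+c_1/\mu+\dots)$, which is no longer constant, and
\begin{equation}\label{q2}
q=\pm w(\lambda)\sqrt{\kappa/c(\lambda)}\quad(\lambda\in\R),\qquad q=w_1-\tfrac12c_1\quad(\lambda=\infty).
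\end{equation}
Let $\mathcal P\subset\R^{3N+n}$ be the open set of all $(u,w,w_x,w_{xx})$ such that $P_0,\dots,P_r$ are pairwise coprime and $w$ is coprime to $mP$. If $\lambda\in\R$, we also require $P_0(\lambda)P(\lambda)\neq0$ and $\kappa c(\lambda)>0$.

\begin{Theorem}\label{t4}
Equation \eqref{isoa} is equivalent to a rational vector field $X$ on $\mathcal P$. Equation \eqref{isob} and the evolution equation for $u$, with $\partial_x=X$ and $q$ from \eqref{q2}, define a vector field $T$ on $\mathcal P$. These fields commute, and every common orbit gives a solution of the BKM system. Each simple root $a$ of $P$ satisfies $a_x=-h(a)/w(a)$.
\end{Theorem}

\subsection{Size of the two families}

A germ $(u(x),q(x))$ at $x=0$ satisfying the constraint is \emph{regular} if the following open and dense conditions hold at $x=0$:
\begin{itemize}
\item the polynomials $P_0,P,m$ are pairwise coprime, and the roots of $P$ are simple and moving;
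\item $q\,P_0(\lambda)P(\lambda)\ne0$ if $\lambda\in\R$;
\item at each pole of weight two, where $\sigma=b(\mu-a)^{-2}+\dots$, we have $2b+j(j-2)m(a)a_x^2\ne0$ for $j=3,4,\dots$.
\end{itemize}

\begin{Theorem}\label{t5}
Let $r\ge1$. Every finite jet of every regular germ is a jet of the initial curve
\begin{enumerate}
\item[(i)] of a solution given by Theorem \ref{t1}, if and only if all $\ell_i\ge2$;
\item[(ii)] of a solution given by Theorem \ref{t4}, if and only if all $\ell_i$ are odd.
\end{enumerate}
\end{Theorem}

\section{Proof of Theorem \ref{t1}}

\subsection{The equation for $\sigma$}

The characteristic polynomial $B$ of a Nijenhuis operator $\Lambda$ satisfies $(\Lambda-\mu\Id)^*\dd\ln B(\mu)=\dd\tr\Lambda$; see \cite[Proposition 2.2]{nij}. Now let $\Lambda$ be a direct sum, and let $B$ be a product of powers of the characteristic polynomials of its blocks. The same identity holds with the correspondingly weighted trace $\tr_B$. Therefore, for every vector $\xi$,
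\begin{equation}\label{nij}
\begin{aligned}
\langle\dd\ln B(\mu),(\Lambda-\lambda\Id)^{-1}\xi\rangle&=(\mu-\lambda)^{-1}\langle\dd\ln B(\mu)-\dd\ln B(\lambda),\xi\rangle,\\
\langle\dd\ln B(\mu),\Lambda\xi\rangle&=\langle\mu\,\dd\ln B(\mu)+\dd\tr_B,\xi\rangle .
\end{aligned}
\end{equation}

The following lemma extends a computation in \cite[\S3.3]{red}; see also \cite{KM}.

\begin{Lemma}\label{scalar}
If $q$ satisfies the constraint, then the derivative of $\sigma$ along the right-hand side of the evolution equation is $\DD_\sigma A$. Thus the BKM system is equivalent to the constraint, the equation $\sigma_t=\DD_\sigma A$, and the equations $u^{(i)}_t=A(L_i)u^{(i)}_x$ for the blocks $i\ge1$.
\end{Lemma}

\begin{proof}
Use \eqref{nij} with $B=\sigma$, together with $\zeta(\sigma)=m-m_d\sigma$. For $\lambda\in\R$ the derivative equals
\[
\frac1{\mu-\lambda}\Bigl(mq_{xxx}+\sigma_xq-\sigma\,\frac{m(\lambda)q_{xxx}+\sigma_x(\lambda)q}{\sigma(\lambda)}\Bigr).
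\]
Since $\kappa\neq0$, we have $q\ne0$ on a dense set. The differentiated constraint then shows that the last fraction is $-2q_x$. For $\lambda=\infty$ the derivative is $mq_{xxx}+(\tau_x-m_dq_{xxx})\sigma+(\mu+q)\sigma_x$, and $\tau_x-m_dq_{xxx}=2q_x$.

The second claim follows because $\zeta$ is tangent to the block $L_0$, and $\sigma,P_1,\dots,P_r$ determine $P_0$.
\end{proof}

\subsection{End of the proof}

Let $y_t=A(M)y_x$; for the moment we do not assume the base equation. Apply \eqref{nij} with $B=w$. By \eqref{q}, we have $q_x=qY(\lambda)$ or $q_x=-\theta_x$, respectively. In both cases we obtain
\begin{equation}\label{univ}
(\ln w)_t=AY-A_x .
\end{equation}
It follows that $(w^{-2})_t=A(w^{-2})_x+2A_xw^{-2}$ and $Y_t=(AY-A_x)_x$. The latter gives $Z_t=AZ_x+2A_xZ-A_{xxx}$. Consequently
\begin{equation}\label{rhot}
\rho_t=A\rho_x+2A_x\rho+mA_{xxx}=\DD_\rho A .
\end{equation}

Next we check the constraint, with $\rho$ in place of $\sigma$. For $\lambda\in\R$ its left-hand side is $q^2(mZ+\rho)(\lambda)=q^2c(\lambda)/w^2(\lambda)=\kappa$. For $\lambda=\infty$, expansion at infinity gives
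\begin{equation}\label{expand}
\rho=\mu^d+(c_1+2\theta+m_d\theta_{xx})\mu^{d-1}+\dots=\mu^d-(2q+m_dq_{xx})\mu^{d-1}+\dots,
\end{equation}
which is the constraint.

If the base equation holds, then $P_0=D\rho$ is monic of degree $n_0$, and $\sigma=\rho$. The equations for the blocks $i\ge1$ are part of $y_t=A(M)y_x$, so Lemma \ref{scalar} applies. Finally, $\ww=w/\sqrt c$ satisfies \eqref{fg} by \eqref{univ} and the definition of $\rho$. \qed

\section{Proof of Theorem \ref{t2}}

\subsection{Behaviour at a moving point}

\begin{Lemma}\label{local}
Let $a(x)$ be a possibly complex function with $a_x\,m(a)c(a)\ne0$, and put $z=\mu-a$. Let $w^2$ be rational in $\mu$, of order $2k$ at $z=0$. Then $\rho=c/w^2-mZ$ has at $z=0$:
\begin{itemize}
\item no pole, if $k=0$;
\item a pole of order $2k$, if $k>1$;
\item a double pole, if $k<1$ and $k\ne0$;
\item a double pole or no pole, if $k=1$.
\end{itemize}
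In particular, $\rho$ cannot have a simple pole at $a(x)$ for all $x$ in an interval.
\end{Lemma}

\begin{proof}
For $k=0$ the claim is clear. In general $Y=-ka_x/z+O(1)$, so
\[
Z=\tfrac12k(k-2)a_x^2z^{-2}+O(z^{-1}),
\]
whereas $c/w^2$ has order $-2k$. This settles all cases with $k\ne1$.

Let $k=1$ and $w=\beta z+\dots$, and suppose that $\rho=\alpha/z+O(1)$ on an interval. By \eqref{int} we have $\DD_\rho w=0$. The coefficient of $1/z$ in this equation is $-2\alpha\beta a_x+\alpha\beta a_x$. Hence $\alpha=0$.
\end{proof}

Suppose that the $y_j$ are distinct and moving. For $j\le N$, the coefficient of the double pole of $\rho$ at $y_j$ is $c(y_j)/\Pi_j+\frac12m(y_j)(y_j)_x^2$. By Lemma \ref{local}, and by continuity at the zeros of $mc$, the base equation is equivalent to
\begin{equation}\label{dub}
m(y_j)\,\Pi_j\,(y_j)_x^2+2c(y_j)=0,\qquad j=1,\dots,N .
\end{equation}
In the coordinates $y_j$, the quasilinear system reads $(y_j)_t=A(y_j)(y_j)_x$.

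\subsection{Critical points}

We first show that $W$ and all $\Theta_\alpha$ satisfy the Euler--Poisson--Darboux system
\begin{equation}\label{epd}
(y_i-y_j)\,\partial_i\partial_jF=\nu_i\partial_jF-\nu_j\partial_iF,\qquad i\ne j .
\end{equation}
We have $(\chi^\nu)'=\chi^{\nu-1}$ and $z\chi^{\nu-1}=\nu\chi^\nu$. Hence each kernel $\omega$ in \eqref{W} satisfies $(y_i-s)\partial_i\omega=\nu_i\omega$ for all $i$. Cross-differentiating these relations gives \eqref{epd}. The same argument covers $\prod_j|y_j-s|^{\nu_j}$ for fixed $s$. For $\Theta_0$, and for $\Theta_1$ when $\lambda=\infty$, the check is immediate.

By \eqref{epd}, the Hessian of $\Phi$ is diagonal at a critical point. Moreover, $\partial_j\Theta_0=\nu_j$ and $\partial_j\Theta_1=\nu_jA(y_j)$. Differentiating $\partial_j\Phi=0$ therefore gives
\begin{equation}\label{hess}
\partial_j^2\Phi\cdot(y_j)_x=-\nu_j,\qquad \partial_j^2\Phi\cdot(y_j)_t=-\nu_jA(y_j).
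\end{equation}
So all $y_j$ move, and the quasilinear system holds.

Let $j\le N$. All $\Theta_\alpha$, and all terms of \eqref{W} except the $j$-th, are affine in $y_j$. Since $(\chi^1)''$ is the delta function, $\partial_j^2\Phi=f_j(y_j)|\Pi_j|^{1/2}$. By \eqref{hess}, equation \eqref{dub} is then equivalent to \eqref{fj}. This proves (i).

We turn to (iii). Up to non-zero factors of rows and columns, the matrix $(\partial_j\Theta_\alpha)$ has the columns $1$, $A(y_j)$ and $1/(y_j-\lambda_\alpha)$. A linear relation between them would give a non-zero rational function with $K$ distinct zeros and a numerator of degree less than $K$. So the matrix is invertible, and \eqref{times} defines $t_\alpha(y)$.

The Hessian at $\hat y$ is non-degenerate, so $y\mapsto t(y)$ is a local diffeomorphism. The proof of (i) applies without change to $W+\sum_{\alpha\ge2}t_\alpha\Theta_\alpha$, which gives (iii).

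\subsection{Recovering the functions $f_j$}

Let $y(x)$ be as in (ii), defined for $|x-\hat x|\le\delta$ with $\delta$ small. Let $I_j$ be the interior of the range of $y_j$, and let $\varepsilon_j$ be the sign of $(y_j)_x$. Choose a function $\varphi$ equal to $0$ near $\hat x-\delta$ and to $1$ near $\hat x$. We solve
\begin{equation}\label{abel}
\partial_iW(y(x))=-\varphi(x)\,\nu_i\bigl(x+\hat tA(y_i(x))\bigr),\qquad i=1,\dots,K,
\end{equation}
for functions $F_j=f_j\circ y_j$ vanishing near $\hat x-\delta$.

Substitute $s=y_j(\xi)$ in \eqref{W}. The quantity $\varepsilon_j(y_j(x)-y_j(\xi))$ is $x-\xi$ times a smooth positive function, and $\chi^\nu=z\chi^{\nu-1}/\nu$. So the left-hand side of \eqref{abel} has the form
\[
\sum_j\int\chi^{\nu_j-1}(x-\xi)\,\beta_{ij}(x,\xi)F_j(\xi)\,\dd\xi ,
\]
where $\beta$ is smooth and the matrix $\beta(x,x)$ is diagonal and invertible.

Put $G_j=\chi^{\nu_j-1}*F_j$, so that $F_j=\chi^{-\nu_j-1}*G_j$. Write $\beta(x,\xi)=\beta(x,x)+(x-\xi)\tilde\beta(x,\xi)$. The $j$-th summand becomes $\beta_{ij}(x,x)G_j(x)+\int_{\eta<x}\mathcal N_{ij}(x,\eta)G_j(\eta)\,\dd\eta$, where
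\[
\mathcal N_{ij}(x,\eta)=\nu_j\int\chi^{\nu_j}(1-s)\,\chi^{-\nu_j-1}(s)\,\tilde\beta_{ij}\bigl(x,\eta+s(x-\eta)\bigr)\,\dd s .
\]
For $-1<\nu_j<0$ this is Fubini's theorem, and for other $\nu_j$ it follows by analytic continuation. The kernel $\mathcal N$ is smooth. Thus \eqref{abel} is a Volterra system of the second kind, and it has a smooth solution vanishing near $\hat x-\delta$. Cutting off the $F_j$ near $\hat x+\delta$ does not affect \eqref{abel} near $\hat x$.

For $x$ near $\hat x$, the point $y(x)$ is now critical for $\Phi$ at $(\hat t,x)$. Differentiating this condition in $x$ gives the first relation in \eqref{hess}, so the critical point is non-degenerate. Condition \eqref{fj} follows from \eqref{dub}.

Finally, the velocities $A(y_j)$ are real and distinct. The last claim of (ii) follows from local uniqueness for strictly hyperbolic systems. \qed

\section{Proof of Theorem \ref{t3}}

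\subsection{Finite-gap solutions}

We work near a point of an open dense set on which the following hold. The zeros and poles of $R$ are smooth and have constant multiplicities. Any two of these points, the roots of $mP$, and $\lambda$ coincide either identically or nowhere. Each such point $a$ has either $a_x\equiv0$ or $a_x\ne0$.

The second equation of \eqref{fg} is \eqref{univ} for $\ww$. Its residue at a zero or pole $a\ne\lambda$ of $R$ gives $a_t=A(a)a_x$. The same equation holds for the roots of $P$, by Lemma \ref{scalar}. So each of these points is either constant or moving.

The first equation of \eqref{fg} says that $\sigma=1/\ww^2-mZ$. By Lemma \ref{local} with $c=1$, the function $\sigma$ has no moving simple pole. This proves (i).

Now assume the hypotheses of (ii). By Lemma \ref{local}, $\ww$ has an allowed exponent at each root of $P$, and exponent $1$ at each of its other moving zeros and poles. Let $Q$ be the monic polynomial with the latter points as roots. Split the blocks of weight two according to the exponents; this does not change the BKM system. Then $R=e(t)\,w^2/c$, where $c$ is a ratio of monic polynomials with constant coefficients.

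Since $Z=O(1/\mu)$, we have $1/R=\sigma+mZ\sim\mu^d$. Hence $e=1$ and $\deg c=d+\deg w^2$. The function $c=w^2(\sigma+mZ)$ can have poles only at moving points, so it is a polynomial. Thus $\rho=\sigma$, and the base equation holds. The equations $a_t=A(a)a_x$ form the quasilinear system.

It remains to check \eqref{q}. For $\lambda\in\R$, the left-hand side of \eqref{univ} is regular at $\mu=\lambda$, so $q_x=qY(\lambda)$. The constraint then reads $q^2c(\lambda)/w^2(\lambda)=\kappa$. For $\lambda=\infty$, the constant term of \eqref{univ} gives $q_x=-\theta_x$. The constraint and the first equality in \eqref{expand} then give $2q=-c_1-2\theta$. This proves (ii).

\subsection{Algebraic solutions of the Riccati equation}

Let $a$ be the moving simple pole and $z=\mu-a$. Embed the algebraic closure of $\mathbb F(\mu)$ into the field of Puiseux series in $z$ over $\overline{\mathbb F}$. The embedding respects $\partial_x$, with $\partial_xz=-a_x$.

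Let $\eta=\eta_0z^s+\dots$ be a solution, with $\eta_0\neq0$. Then $\eta_x+\eta^2$ must have order $-1$. If $s<-1$, its order is $2s$. If $-1<s<0$, its order is $s-1$. If $s\ge0$, its order exceeds $-1$. Hence $s=-1$, and cancellation of the double pole forces $\eta_0=-a_x$.

Suppose there is a second solution $\tilde\eta$. The difference $\Delta=\eta-\tilde\eta=\Delta_0z^p+\dots$ has $p>-1$ and satisfies $\Delta_x+(\eta+\tilde\eta)\Delta=0$. The leading term gives $(p+2)a_x\Delta_0=0$, a contradiction.

So an algebraic solution is unique. It equals all its Galois conjugates and therefore lies in $\mathbb F(\mu)$. At a fixed point of $\C\cup\{\infty\}$, the operator $\partial_x$ does not raise the order of a pole. Hence $\eta_x+\eta^2$ is regular there or has a pole of even order. \qed

\section{Proof of Theorem \ref{t4}}

\subsection{The two vector fields}

Let $\R[\mu]_{<j}$ denote the polynomials of degree less than $j$. For a vector $\dot u$, let $\dot\sigma$ be the derivative of $\sigma$ along $\dot u$.

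\begin{Lemma}\label{bezout}
At each point of $\mathcal P$, the map $(\dot u,B)\mapsto DP\,(mB+w\dot\sigma)$ is an isomorphism $\R^n\oplus\R[\mu]_{<N}\to\R[\mu]_{<N+n}$.
\end{Lemma}

\begin{proof}
We have $\deg(mDP)\le n$, and $DP\dot\sigma$ is a polynomial of degree less than $n$. So the map is well defined, and the dimensions agree.

On the kernel, $w$ divides $mDPB$. Hence $B=0$ and $\dot\sigma=0$, that is, $\dot P_0/P_0=\sum\ell_i\dot P_i/P_i$. These fractions are proper and have pairwise coprime denominators. Therefore $\dot u=0$.
\end{proof}

The expression $DP\bigl(g(m\sigma_\mu-m_\mu\sigma)-2\sigma w_x\bigr)$ lies in $\R[\mu]_{<N+n}$. By Lemma \ref{bezout}, equation \eqref{isoa} determines $u_x$ and $w_{xxx}$ as rational functions on $\mathcal P$. This defines $X$. From now on the subscript $x$ means differentiation along $X$. The coefficient of $(\mu-a)^{-\ell_i-1}$ in \eqref{isoa}, at a simple root $a$ of $P_i$, gives $w(a)a_x=-h(a)$.

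By \eqref{int}, we have $c_x=wg(m\sigma_\mu-m_\mu\sigma)$. This is $O(\mu^{2N+d-2})$ at infinity, and it vanishes at $\mu=\lambda$ if $\lambda\in\R$. So $c_1$, respectively $c(\lambda)$, is an integral of $X$. Since $c_1=2w_1+m_d(w_1)_{xx}-\tau$, the function $q$ from \eqref{q2} satisfies the constraint along $X$ in both cases.

Let $\Psi$ be the right-hand side of \eqref{isob}. We claim that $\Psi\in\R[\mu]_{<N}$. For $\lambda\in\R$, the polynomial $qw_x-q_xw$ vanishes at $\lambda$, and $(\mu-\lambda)^2$ divides $h$. For $\lambda=\infty$, the coefficient of $\mu^N$ is $(w_1)_x-q_x=0$. In both cases $\deg h<N$, and the claim follows.

Define $T$ by $Tw=\Psi$, $Tw_x=\Psi_x$, $Tw_{xx}=\Psi_{xx}$, and let $Tu$ be the right-hand side of the BKM system.

\subsection{Commutativity}

Put $v=\sigma/m$, $\LL_B=B\partial_x+2B_x$ and $\KK B=B_{xxx}+\LL_Bv$, so that $\DD_\sigma=m\KK$. Equation \eqref{isoa} reads $E:=\KK w-hv_\mu=0$. By Lemma \ref{scalar}, $Tv=\KK A$.

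For $[A,w]=Aw_x-A_xw$, direct differentiation gives
\[
[A,w]_{xxx}=\LL_Aw_{xxx}-\LL_wA_{xxx},\qquad \LL_{[A,w]}=\LL_A\LL_w-\LL_w\LL_A .
\]
Hence $\KK[A,w]+\LL_w\KK A=\LL_A\KK w$. We also have $(\KK A)_\mu=\KK A_\mu+\LL_Av_\mu$. Combining these identities,
\begin{equation}\label{zero}
\KK\Psi+\LL_w(Tv)-h(Tv)_\mu=\LL_AE=0 .
\end{equation}

Let $C=TX-XT$. By construction $Cw=Cw_x=0$. Apply $T$ to the identity $E\equiv0$ on $\mathcal P$. The result is the left-hand side of \eqref{zero} plus $Cw_{xx}+w\,Cv$. Thus $m\,Cw_{xx}+w\,C\sigma=0$, and Lemma \ref{bezout} gives $C=0$.

On a common orbit we have $\partial_x=X$ and $\partial_t=T$. So both the evolution equation and the constraint hold. \qed

\section{Proof of Theorem \ref{t5}}

Fix a regular germ and regard it as a formal series in $x$. In case (i), take $w=Q\sqrt D$ and the equation $\DD_\sigma w=0$. In case (ii), take $w=Q$ and equation \eqref{isoa}, with $g=(\mu-\lambda)^2$ if $\lambda\in\R$ and $g=1$ if $\lambda=\infty$. Either way we obtain a linear third order ODE for $Q$, which we call (E).

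Let $\Sigma\subset\C$ consist of the roots of $mP$ at $x=0$, and of $\lambda$ if it is finite. We solve (E) near each point of $\Sigma\cup\{\infty\}$ and then interpolate.

\subsection{Local solutions}

\begin{Lemma}\label{formal}
Assume the condition on the weights in {\rm(i)} or {\rm(ii)}, respectively. For each $\mu_0\in\Sigma$, equation {\rm(E)} has a solution in $\mathcal O=\C[[x,\mu-\mu_0]]$ with non-zero constant term. For $\mu_0=\lambda$ we may take $w(\lambda)$ proportional to $q$.

Moreover, $\DD_\sigma w=0$ has a solution $1+w_1/\mu+\ldots\in\R[[x,1/\mu]]$, with $w_1=q$ if $\lambda=\infty$.
\end{Lemma}

\begin{proof}
Suppose that $\mu_0$ is not a root of $P$, and expand $w$ in powers of $\mu-\mu_0$. Each coefficient is found from a linear ODE of the form $m(\mu_0)B_{xxx}+2\sigma(\mu_0)B_x+\sigma_x(\mu_0)B=\dots$, with known right-hand side. This ODE is non-singular, because $m$ and $P_0$ are coprime. At infinity the ODEs have the form $m_dB_{xxx}+2B_x=\dots$. The claims about $q$ follow from the differentiated constraint.

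Now let $\mu_0=a(0)$ be a pole of weight $\ell$, and put $z=\mu-a(x)$. Since $a_x\neq0$, we have $\mathcal O=\C[[\mu-\mu_0]][[z]]$. The operator $\KK$ is linear over $\C[[\mu-\mu_0]]$. Write $v=v_0z^{-\ell}$, where $v_0$ is a unit. Then
\[
\KK z^j=-\bigl((2j-\ell)a_xv_0+O(z)\bigr)z^{j-\ell-1}-\bigl(j(j-1)(j-2)a_x^3+O(z)\bigr)z^{j-3},
\]
and the second summand is regular for $j=0,1,2$.

If $\ell\ge3$, then $\KK z^j$ is a unit times $z^{j-\ell-1}$ unless $j=\ell/2$. If $\ell=2$, the coefficient of $z^{j-3}$ is $-(j-1)a_x(2v_0+j(j-2)a_x^2)$. By regularity this is a unit for all integers $j\ge2$. In both cases $\KK z^{\ell/2}=O(z^{-\ell/2})$. Successive corrections therefore give a solution
\begin{equation}\label{hom}
w=z^{\ell/2}\cdot(\text{unit})
\end{equation}
of $\KK w=0$. Then $Q=w/\sqrt D$ is a unit of $\mathcal O$, which settles case (i).

For odd $\ell\ge3$, the series $\KK z^j$ with $j=0,1,2,\dots$ are units times $z^{-\ell-1},z^{-\ell},\dots$. For $\ell=1$ the same is true with $j=0,1,3,4,\dots$. So $\KK$ maps $\mathcal O$ onto $z^{-\ell-1}\mathcal O$, and $\KK B=v_\mu$ has a solution $B\in\mathcal O$. It is a unit, because $v_\mu$ is a unit times $z^{-\ell-1}$. Then $w=hB$ settles case (ii).
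\end{proof}

\subsection{Interpolation}

Fix a large integer $J$. A formal solution of (E) is determined by the triple $\omega=(Q,Q_x,Q_{xx})|_{x=0}$. Its Taylor coefficients in $x$ up to order $J$ are affine functions of $\omega$. The coefficients of these affine functions are rational in $\mu$, with poles only in $\Sigma\cup\{\infty\}$. Let $p-2$ bound the orders of these poles.

Choose the local solutions of Lemma \ref{formal} symmetrically under complex conjugation. Let $\omega_{\mu_0}$ be their triples. Let $\omega_\infty$ be the triple of the solution $Q=1+O(1/\mu)$ of the homogeneous equation at infinity. For every large $N$, Hermite interpolation gives a triple $\omega$ of real polynomials with
\[
\omega\equiv\omega_{\mu_0}\bmod(\mu-\mu_0)^p\quad(\mu_0\in\Sigma),\qquad \omega=\mu^N\omega_\infty+O(\mu^{N-p}).
\]
The Taylor coefficients of the corresponding solution, up to order $J$, have no finite poles. So, modulo $x^{J+1}$, this solution is a monic polynomial $Q$ of degree $N$ in $\mu$. At $x=0$ it has no roots in $\Sigma$.

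To the same order, $w(\lambda)$ is proportional to $q$, or $w_1=q$, respectively. Hence \eqref{q} and \eqref{q2} reproduce the given $q$, with $c=w^2(mZ+\sigma)$ evaluated at $x=0$. In particular, the sign conditions on $c(\lambda)$ hold.

In case (ii), the curve $(u,w,w_x,w_{xx})$ satisfies the ODE of $X$ up to an order that tends to infinity with $J$. The exact trajectory through its initial point has the same jet to that order. Theorem \ref{t4} extends this trajectory to the required solution.

In case (i), replace $P_1,\dots,P_r$ by their Taylor polynomials of order $J$. After multiplication by $\sqrt D$, equation (E) becomes
\[
m\sqrt D\,\bigl(Q\sqrt D\bigr)_{xxx}+2P_0Q_x+(P_0)_xQ=0 .
\]
The left-hand side is a polynomial in $\mu$ of degree less than $N+n_0$. Indeed, $P_i^{\ell_i/2}\partial_x^jP_i^{\ell_i/2}$ is a polynomial whenever $j\le3$ and $\ell_i\ge2$.

Since $Q$ is coprime to $mD$, this equation can be solved for $Q_{xxx}$ and $(P_0)_x$, as in Lemma \ref{bezout}. We obtain an analytic solution $(Q,P_0)$ with the required jet. By \eqref{int}, the monic polynomial $c=mw^2Z+P_0Q^2$ does not depend on $x$. So the base equation holds on this curve.

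Solve the first order system $y_t=A(M)y_x$ with this initial curve, by the Cauchy--Kovalevskaya theorem. Take small discs around the roots of $Q$ at the origin, avoiding $\lambda$ and the roots of $P$. At $t=0$ the function $\rho$ is holomorphic in these discs. By \eqref{rhot} and induction, so is each $\partial_t^j\rho|_{t=0}$. The integrals of $\mu^i\rho$ over the boundary circles are analytic in $t$, and therefore vanish identically. Thus the base equation persists, and Theorem \ref{t1} applies.

\subsection{Necessity}

In (i), necessity follows from Theorem \ref{t3}(i).

For (ii), let $a$ be a pole of even weight $\ell$ of a regular germ, and put $\mu_0=a(0)$. Restrict \eqref{hom} to $\mu=\mu_0$. After scaling, this gives a solution $\phi=x^{\ell/2}+\dots$ of $\KK\phi=0$, determined by the Laurent series $v(\mu_0,x)$. The number
\[
\mathcal I=\operatorname*{Res}_{x=0}\ \phi(x)\,v_\mu(\mu_0,x)
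\]
depends only on a finite jet of $u$.

Suppose that the germ comes from Theorem \ref{t4}. Then $h(\mu_0)=-w(\mu_0)a_x\ne0$, and $v_\mu=\KK(w/h)$ at $\mu=\mu_0$. Since $\KK$ is skew-adjoint and $\KK\phi=0$, we get $\mathcal I=0$.

Now add $s\,x^{\ell/2-1}P|_{x=0}$ to $P_0$, and adjust $q$ to satisfy the constraint. This is allowed because $\deg P<n_0$, and the germ remains regular for small $s$. The series $v(\mu_0,x)$ is unchanged, while $v_\mu(\mu_0,x)$ changes by $s\,x^{-\ell/2-1}$ times a unit. So $\mathcal I$ changes by a non-zero multiple of $s$. Hence there are regular germs with $\mathcal I\ne0$. Their jets of high order are not realised for any $N$ and $g$. \qed

\section{Conclusion and open questions}

The one-block restriction in \cite{red} can be removed, and the weights decide what form the reduction takes. Reductions with moving poles exist for every BKM system. They can be of finite-gap type exactly when no weight equals one. Three questions remain open.

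\begin{itemize}
\item The fields $X$ and $T$ of Theorem \ref{t4} have an isomonodromic Lax representation, but we do not claim that they are Liouville integrable. It would be useful to identify them with systems of Garnier type.
\item If a weight one and an even weight occur together, neither family realises all regular jets. We do not know whether some third kind of reduction does.
\item Theorem \ref{t1} allows complex and colliding eigenvalues, whereas the quadratures of Theorem \ref{t2} are proved for real simple ones. Their global behaviour, including the formation of singularities, remains to be studied.
\end{itemize}

\end{document}
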